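\documentclass[a4paper,12pt]{article}
\usepackage{a4wide}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\numberwithin{lemma}{section}
\allowdisplaybreaks
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{\bf Subsequences spanning $\ell^q$ and almost symmetric subsequences in $L^p$, $1\le p<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Berkes and Tichy describes, by means of the limit random measure, the sequences in $L^p$, $1\le p<2$, which have a subsequence equivalent to the unit vector basis of $\ell^2$. We give such a description for every $\ell^q$, $p<q\le 2$, and, if $p>1$, for every Orlicz sequence space. The result extends to $2$-concave Orlicz function spaces. For $p=1$ we exhibit an Orlicz sequence space for which no such description exists. We also characterize the weakly null sequences in $L^p$ which have an almost symmetric subsequence.
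\end{abstract}

\section{Introduction}

Sequences $(x_n)$ and $(y_n)$ in Banach spaces are \emph{equivalent} if the norms of $\sum a_ix_i$ and $\sum a_iy_i$ are bounded by constant multiples of each other. Here and below, $a=(a_i)$ denotes a real sequence with finitely many nonzero terms. Kadec and Pe\l czy\'nski \cite{KP} proved that for $p>2$ one can extract from each normalized weakly null sequence in $L^p$ a copy of the unit vector basis of $\ell^2$ or of $\ell^p$. For $1\le p<2$ there are many more possibilities, among them all $\ell^q$ with $p<q<2$ and a large class of Orlicz sequence spaces. Our aim is to decide which of them occurs for a given sequence.

We work on a probability space $(\Omega,\F,P)$. A sequence $(X_n)$ of random variables is \emph{determining}, with \emph{limit random measure} $\mu$, if $\mu$ is a random probability measure on $\R$ and
\begin{equation}\label{det}
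\E\big(Zf(X_n)\big)\longrightarrow \E\Big(Z\int f\,d\mu\Big)
\end{equation}
for all $Z\in L^1$ and all bounded continuous $f$. Every tight sequence has a determining subsequence, see \cite{Ald,BR}. On an extension of the probability space, let $Y_0,Y_1,\dots$ be conditionally i.i.d.\ with distribution $\mu$, given $\F$. This is the \emph{limit exchangeable sequence}; its own limit random measure is again $\mu$. If $\|X_n\|_p=1$ for all $n$, we put
$$\beta=1-\E\int|x|^p\,d\mu(x)\in[0,1].$$
Since $X_n\to Y_1$ in distribution, $\beta=0$ exactly when $\{|X_n|^p\}$ is uniformly integrable. For a uniformly integrable determining sequence bounded in $L^p$, weak convergence to $0$ means that $\int x\,d\mu=0$ a.s.

Berkes and Tichy \cite{BT} proved that a normalized, weakly null, determining sequence in $L^p$, $1\le p<2$, with $\beta=0$ has a subsequence equivalent to the unit vector basis of $\ell^2$ if and only if
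\begin{equation}\label{BT}
\sigma^2:=\int x^2\,d\mu(x)\in L^{p/2}.
\end{equation}
Later work deals with $\ell^2$ in Orlicz function spaces \cite{BST1,BST2} and with sufficient conditions for stable limit laws of weighted lacunary sums \cite{BT2}. Our first result covers the exponents between $p$ and $2$. Neither weak convergence nor uniform integrability is assumed.

\begin{theorem}\label{thq}
Let $1\le p<q<2$ and let $(X_n)$ be a determining sequence with $\|X_n\|_p=1$ and limit random measure $\mu$. Some subsequence of $(X_n)$ is equivalent in $L^p$ to the unit vector basis of $\ell^q$ if and only if $\beta=0$, $\int x\,d\mu=0$ a.s.,
\begin{equation}\label{qa}
\sup_{t>0}\ t^q\,\E\big[W^p\mu(|x|>tW)\big]<\infty\quad\text{for some } W\in L^p,\ W>0,
\end{equation}
and
\begin{equation}\label{qb}
\liminf_{t\to\infty}\ \E\min\big(1,\,t^q\mu(|x|>t)\big)>0 .
\end{equation}
\end{theorem}

For nonrandom $\mu$, (\ref{qa}) and (\ref{qb}) say that $\mu(|x|>t)$ has exact order $t^{-q}$, the known condition for i.i.d.\ sequences (see \cite{ASZ}). For random $\mu$, the two obvious analogues of (\ref{BT}), which ask that $t^q\mu(|x|>t)$ be dominated or bounded in $L^{p/q}$, cannot replace (\ref{qa}); see the end of Section 3. The weight $W$ is a change of density, as in the factorization theorems of Nikishin, Maurey and Pisier (see \cite{Pis}).

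Theorem \ref{thq} will be derived from a general criterion. By an Orlicz function we mean a convex, strictly increasing function on $[0,\infty)$ with value $0$ at $0$ and $1$ at $1$. Orlicz spaces carry the Luxemburg norm. Throughout, $\Psi$ is an Orlicz function such that
\begin{equation}\label{Psi}
\Psi(\sqrt x)\ \text{is concave},\qquad \Psi(x)=o(x^2)\quad(x\to\infty).
\end{equation}
The main example is $\Psi(x)=x^p$, $1\le p<2$. Let $\W$ be the set of random variables $W>0$ with $\E\Psi(W)\le1$, and for any $W>0$ put
$$G_W(t)=\E\int\min\Big(\Psi(|tx|),\ t^2x^2\,\frac{\Psi(W)}{W^2}\Big)\,d\mu(x).$$

\begin{theorem}\label{thM}
Let $M$ be an Orlicz function and assume that
\begin{equation}\label{refl}
\text{for some $r>1$, at least one of $\Psi(x)/x^r$, $M(x)/x^r$ is nondecreasing.}
\end{equation}
Let $(X_n)$ be a determining sequence with limit random measure $\mu$ such that $\{\Psi(|X_n|)\}$ is uniformly integrable and $\int x\,d\mu=0$ a.s. Some subsequence of $(X_n)$ is equivalent in $L^\Psi$ to the unit vector basis of $\ell_M$ if and only if there are constants $c,C>0$ such that
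\begin{align}
G_W(t)&\le CM(t)\quad(0<t\le1)\qquad\text{for some }W\in\W,\label{U}\\
G_W(t)&\ge cM(t)\quad\ (0<t\le1)\qquad\text{for every }W\in\W.\label{L}
\end{align}
\end{theorem}

For $M(t)=t^2$ these conditions reduce to $0<\|\sigma\|_\Psi<\infty$. Thus Theorem \ref{thM} contains the theorem of \cite{BT}, and for the functions (\ref{Psi}) it gives the $\ell^2$ criterion which is stated in \cite{BST1,BST2} under growth conditions on $\Psi$. In $L^p$, $1<p<2$, it applies to every $M$. In $L^1$ a restriction on $M$ is unavoidable, whatever condition on $\mu$ one proposes.

\begin{theorem}\label{thex}
Let $M(t)=t/\log(e/t)$ for $0<t\le1$ and $M(t)=2t-1$ for $t\ge 1$. There is a weakly null determining sequence in $L^1$ which has no unconditional subsequence, although its limit exchangeable sequence is equivalent to the unit vector basis of $\ell_M$.
\end{theorem}

The first weakly null sequence in $L^1$ without unconditional subsequences was found by Johnson, Maurey and Schechtman \cite{JMS}. We use their idea of reproducing a martingale by blocks of an arbitrary subsequence. The additional feature here is the Orlicz structure of the limit.

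A sequence is \emph{almost symmetric} if for each $\e>0$ it has a tail on which permuting the coefficients of a linear combination changes its norm by a factor between $1-\e$ and $1+\e$. Sufficient conditions for the existence of such a subsequence in $L^p$, $p<2$, were given by Krivine and Maurey (see \cite{Gu}), Guerre \cite{Gu} and Berkes \cite{Ber}. Guerre and Raynaud \cite{GR} showed that it can fail to exist even for sequences equivalent to the basis of $\ell^q$, $p<q<2$, and the lack of a characterization is pointed out in \cite{BT}. As exchangeable sequences are symmetric, a characterization cannot involve $\mu$ alone. It turns out that what matters is uniformity in (\ref{det}) over certain sets determined by $\mu$. Put
$$\varphi(t)=\int e^{itx}d\mu(x),\qquad \varphi_a=\prod_{j}\varphi(a_j),\qquad T(a)=\sum_{j\ge1} a_jY_j,$$
$$\|a\|_\mu=\Big(\E|T(a)|^p+\beta\sum|a_j|^p\Big)^{1/p},\qquad \K_L=\{\varphi_a:\|a\|_\mu\le L\}.$$

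\begin{theorem}\label{thsym}
Let $1\le p<2$ and let $(X_n)$ be a normalized, weakly null, determining sequence in $L^p$ with limit random measure $\mu$.

\smallskip\noindent
{\rm (i)} $(X_n)$ has an almost symmetric subsequence if and only if it has a subsequence along which
\begin{equation}\label{unif}
\sup_{Z\in\K_L}\big|\E\big[\one_AZ\,(e^{isX_n}-\varphi(s))\big]\big|\longrightarrow0
\qquad\text{for all } A\in\F,\ s\in\R,\ L>0.
\end{equation}
{\rm (ii)} All normalized, weakly null, determining sequences with limit random measure $\mu$, on arbitrary extensions of the probability space, have almost symmetric subsequences if and only if every $\K_L$ is relatively compact in $L^1$.
\end{theorem}

The sufficiency in (ii) is a probabilistic form of the compactness condition of Krivine and Maurey. Our contribution is the necessity in (ii) and the criterion (i). The sets $\K_L$ are relatively compact if $\beta>0$ or if $\sigma<\infty$ a.s.\ (Lemma \ref{lcomp}), in particular under (\ref{BT}).

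\section{Some lemmas}

By convexity and (\ref{Psi}), $\Psi(x)/x$ is nondecreasing and $\Psi(x)/x^2$ is nonincreasing. Hence $\E\Psi(|\xi|)$ always lies between $\|\xi\|_\Psi$ and $\|\xi\|_\Psi^2$. Also, $G_W(t)$ increases with $|t|$, decreases as $W$ increases, and
\begin{equation}\label{Gprop}
G_W(2t)\le4G_W(t),\qquad G_{\e W}(t)\le\e^{-1}G_W(t)\quad(0<\e\le1).
\end{equation}
In particular, it is enough to have $\E\Psi(W)<\infty$ in (\ref{U}). Let $\rho$ be the measure on $(0,\infty)$ for which $\rho((u,\infty))$ is the right derivative of $\Psi(\sqrt u)$. Then
\begin{equation}\label{rho}
\Psi(\sqrt u)=\int\min(u,v)\,d\rho(v).
\end{equation}
Define
$$\gamma_v(a)=\sum_i\int\min(v,a_i^2x^2)\,d\mu(x),\qquad F(a)=\E\int\min(v,\gamma_v(a))\,d\rho(v).$$
Under the assumptions of Theorem \ref{thM} we have $F(a)\le\sum\E\Psi(|a_iY_i|)<\infty$. The functional $F$ plays the role of the averages of Orlicz norms which Dacunha-Castelle \cite{DC} attached to exchangeable sequences.

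We begin with a known comparison principle (cf.\ \cite{Bur,Hit}).

\begin{lemma}\label{lcompare}
Let $\xi_1,\dots,\xi_n\ge0$ be adapted to a filtration $(\F_k)$, let $v>0$ and let $\eta_k=\E(\min(v,\xi_k)\mid\F_{k-1})$. Then each of the numbers $\E\min(v,\sum\xi_k)$, $\E\min(v,\sum\eta_k)$ is at most three times the other.
\end{lemma}

{\it Proof.} We may assume $\xi_k\le v$. The event $B_k=\{\sum_{i<k}\xi_i\le v\}$ belongs to $\F_{k-1}$, so
$$\E\min\Big(v,\sum\eta_k\Big)\le\E\sum\eta_k\one_{B_k}+vP(B_n^c)=\E\sum\xi_k\one_{B_k}+vP(B_n^c).$$
Since $\sum\xi_k\one_{B_k}\le\min(2v,\sum\xi_k)$, this is at most $3\E\min(v,\sum\xi_k)$. The same argument works with $\xi_k$ and $\eta_k$ interchanged.

\medskip
Given martingale differences $(d_k)$ and coefficients $a$, write
$$S=\sum a_kd_k,\qquad S^*=\max_m\Big|\sum_{k\le m}a_kd_k\Big|,\qquad R=\Big(\sum a_k^2d_k^2\Big)^{1/2}.$$
We shall use the Burkholder--Davis--Gundy inequality and Burkholder's weak type inequality \cite[Theorems 15.1 and 3.1]{Bur}:
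\begin{equation}\label{BDG}
K^{-1}\E\Psi(R)\le\E\Psi(S^*)\le K\E\Psi(R),\qquad \lambda P(R>\lambda)\le3\E|S|.
\end{equation}
Here $K$ is an absolute constant, because $\Psi$ is convex and $\Psi(2x)\le4\Psi(x)$.

\begin{lemma}\label{ldoob}
For every $L\ge1$ we have $\E\Psi(S^*)\le4L\,\E\Psi(|S|)+L\,\E\Psi(S^*/L)$.
\end{lemma}

{\it Proof.} Let $\Psi'$ be the right derivative. From $\Psi(x)=\Psi'(0)x+\int_{(0,\infty)}(x-\lambda)^+d\Psi'(\lambda)$ we get
$$\Psi(x)-L\Psi(x/L)=\int\big[(x-\lambda)^+-(x-L\lambda)^+\big]d\Psi'(\lambda)\le L\int\lambda\one_{\{x>\lambda\}}\,d\Psi'(\lambda).$$
Doob's inequality, applied to the convex function $(2|x|-\lambda)^+$ of the martingale, gives $\lambda P(S^*>\lambda)\le\E(2|S|-\lambda)^+$. So at $x=S^*$ the expectation of the right side is at most $L\E\Psi(2|S|)\le4L\E\Psi(|S|)$.

\medskip
The next lemma rests on the usual martingale approximation of lacunary sequences, cf.\ \cite{Ald}.

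\begin{lemma}\label{lmart}
Let $(X_n)$ be as in Theorem \ref{thM}. There are a subsequence $(X_{n_k})$ and martingale differences $d_k$ with $\|X_{n_k}-d_k\|_\Psi\le2^{-k}$ and the following property. If $j\ge0$, $\max|a_k|\le1$ and $a_k=0$ for $k\le j$, then there is a function $e\ge0$ with $\int e\,d\rho\le2^{-j}$ such that for all $v>0$
\begin{equation}\label{level}
\tfrac13\big(\E\min(v,\gamma_v(a))-e(v)\big)\le\E\min(v,R^2)\le3\big(\E\min(v,\gamma_v(a))+e(v)\big).
\end{equation}
Consequently
\begin{equation}\label{RF}
\tfrac13\big(F(a)-2^{-j}\big)\le\E\Psi(R)\le3\big(F(a)+2^{-j}\big).
\end{equation}
\end{lemma}

{\it Proof.} For probability measures $\nu,\nu'$ let
$$D(\nu,\nu')=\int_0^\infty\big|\nu(|x|>y)-\nu'(|x|>y)\big|\,\Psi'(y)\,dy.$$
Take simple random variables $X_n'$ with $\|X_n-X_n'\|_\Psi\to0$. Suppose that simple $d_1,\dots,d_{k-1}$ have been chosen. Consider an increasing sequence of finite $\sigma$-fields $\mathcal G$ which contain the previously chosen fields, make $d_1,\dots,d_{k-1}$ measurable, and together make $\mu$ measurable. By martingale convergence for each $y$, and dominated convergence with majorant $2P(|Y_1|>y)\Psi'(y)$, we have $\E D(\E(\mu|\mathcal G),\mu)\to0$. Let $\F_{k-1}$ be one of these fields for which this expectation is less than $2^{-k}$.

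Put $X_n''=X_n'-\E(X_n'|\F_{k-1})$. Uniform integrability and $\int x\,d\mu=0$ imply $\|X_n''-X_n\|_\Psi\to0$. Thus $\{\Psi(|X_n''|)\}$ is uniformly integrable, and on each atom of $\F_{k-1}$ the conditional law of $X_n''$ converges to $\E(\mu|\F_{k-1})$. By Scheff\'e's lemma it also converges in the distance $D$. So for large $n_k>n_{k-1}$ the variable $d_k=X_{n_k}''$ is within $2^{-k}$ of $X_{n_k}$, and its conditional law $\mu_k$ given $\F_{k-1}$ satisfies $\E D(\mu_k,\mu)\le2^{-k}$.

Lemma \ref{lcompare} with $\xi_k=a_k^2d_k^2$ now yields (\ref{level}) with
$$e(v)=\sum_{k>j}\E\int_0^\infty\big|\mu_k(|x|>y)-\mu(|x|>y)\big|\;2a_k^2y\,\one_{\{a_k^2y^2<v\}}\,dy.$$
For $a_k\ne0$ we have $2a_k^2y\,\rho((a_k^2y^2,\infty))=|a_k|\Psi'(|a_k|y)\le\Psi'(y)$, whence $\int e\,d\rho\le2^{-j}$. Integrating (\ref{level}) and using (\ref{rho}) gives (\ref{RF}).

\medskip
To connect $F$ with $G_W$, consider measurable functions $\chi:\Omega\times(0,\infty)\to[0,1]$ and set
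$$B(\chi)=\E\int v\chi\,d\rho(v),\qquad H_\chi(t)=\E\int(1-\chi)\int\min(v,t^2x^2)\,d\mu(x)\,d\rho(v).$$
Then
\begin{equation}\label{var}
F(a)=\min_\chi\Big(B(\chi)+\sum_iH_\chi(a_i)\Big),
\end{equation}
and the indicator of $\{v\le\gamma_v(a)\}$ is a minimizer.

\begin{lemma}\label{lweight}
{\rm (i)} If $W>0$ and $\chi=\one_{\{v\le W^2\}}$, then $B(\chi)\le\E\Psi(W)$ and $H_\chi\le G_W$. Hence $F(a)\le\E\Psi(W)+\sum G_W(a_i)$.

\noindent
{\rm (ii)} If $B(\chi)<\infty$, there is $W>0$ with $\E\Psi(W)=2B(\chi)+1/2$ and $G_W\le2H_\chi$.
\end{lemma}

{\it Proof.} By (\ref{rho}), both $\int_{v\le W^2}v\,d\rho$ and $W^2\rho((W^2,\infty))$ are at most $\Psi(W)$. Therefore $\int_{v>W^2}\min(u,v)\,d\rho\le\min(\Psi(\sqrt u),u\Psi(W)/W^2)$, and (i) follows.

For (ii), put $b=\int v\chi\,d\rho$ and define $W$ by $\Psi(W)=2b+1/2$. The random function $h(u)=\int(1-\chi)\min(u,v)\,d\rho(v)$ is concave, $h(0)=0$, and $h(u)\ge\Psi(\sqrt u)-b$. So $h(u)\ge\Psi(\sqrt u)/2$ for $u\ge W^2$, and by concavity $h(u)\ge u\Psi(W)/(2W^2)$ for $u\le W^2$. It remains to take $u=t^2x^2$ and integrate.

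\medskip
The remaining lemmas concern $L^p$, $1\le p<2$. In the next two, $(X_n)$ is determining and $\|X_n\|_p=1$. For each $\e>0$ we have the elementary inequality
\begin{equation}\label{elem}
\big||x+y|^p-|y|^p\big|\le\e|y|^p+C_\e|x|^p .
\end{equation}

\begin{lemma}\label{llim}
If $V\in L^p$ is measurable with respect to $\F$ and the $Y_i$, $i\ne k$, then
$$\lim_{n\to\infty}\E|V+sX_n|^p=\E|V+sY_k|^p+\beta|s|^p\qquad(s\in\R).$$
\end{lemma}

{\it Proof.} By (\ref{det}), $(V,X_n)\to(V,Y_k)$ in distribution. By (\ref{elem}), $|V+sX_n|^p-|sX_n|^p$ is uniformly integrable. Now use $\E|X_n|^p=1$ and $\E|Y_k|^p=1-\beta$.

\begin{lemma}\label{lcomp}
Assume $\int x\,d\mu=0$ a.s.\ and let $L>0$. If $\beta>0$, then $\{|T(a)|^p:\|a\|_\mu\le L\}$ is uniformly integrable. If $\beta>0$ or $\sigma<\infty$ a.s., then $\K_L$ is relatively compact in $L^1$.
\end{lemma}

{\it Proof.} Let $\beta>0$, so that the sequences $a$ in question are bounded in $\ell^p$. Truncating and centering conditionally on $\F$, write $Y_i=Y_i^{(1)}+Y_i^{(2)}$ with $|Y_i^{(1)}|\le C_\e$ and $\|Y_i^{(2)}\|_p\le\e$. By orthogonality and the von Bahr--Esseen inequality \cite{vBE}, applied conditionally,
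$$\Big\|\sum a_iY_i^{(1)}\Big\|_2\le C_\e\|a\|_2,\qquad\Big\|\sum a_iY_i^{(2)}\Big\|_p\le2\e\|a\|_p .$$
This proves the uniform integrability. It also shows that the terms with $|a_i|\le\delta$ contribute $o(1)$ to $T(a)$ in $L^p$ as $\delta\to0$, uniformly in $a$. Since $\varphi_a=\E(e^{iT(a)}|\F)$, deleting them changes $\varphi_a$ by $o(1)$ in $L^1$. For fixed $\delta$ the other $a_i$ are bounded in size and number, so the product of their factors lies in a continuous image of a finite dimensional cube. Thus $\K_L$ is totally bounded.

If $\beta=0$ and $\sigma<\infty$ a.s., the sequences $a$ are bounded in $\ell^2$ by the Marcinkiewicz--Zygmund inequality, and $\varphi(t)=e^{-\sigma^2t^2/2}+o(t^2)$ a.s. We argue as before, now replacing the product of the factors with $|a_i|\le\delta$ by $\exp(-\frac12\sigma^2\sum_{|a_i|\le\delta}a_i^2)$, which depends on one bounded parameter.

\medskip
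The last lemma is a classical fact behind the equimeasurability theorem of Plotkin and Rudin, cf.\ \cite{Rud}.

\begin{lemma}\label{ldense}
Let $\Phi:\R^2\to\R$ be continuous, with $\Phi(\lambda y,\lambda z)=|\lambda|^p\Phi(y,z)$ for real $\lambda$. For each $\e>0$ there is a finite linear combination of functions $|\alpha y+\alpha'z|^p$ which differs from $\Phi$ by at most $\e(y^2+z^2)^{p/2}$.
\end{lemma}

{\it Proof.} We must show that the translates of $|\cos\theta|^p$ span a dense subspace of the continuous $\pi$-periodic functions. This holds because none of the Fourier coefficients
$$\int_{-\pi/2}^{\pi/2}\cos^p\theta\,\cos2k\theta\,d\theta=\frac{\pi\,\Gamma(p+1)}{2^p\,\Gamma(1+p/2+k)\,\Gamma(1+p/2-k)}$$
vanishes.

\section{Proof of Theorems \ref{thq} and \ref{thM}}

We start with the sufficiency part of Theorem \ref{thM}. Assume (\ref{U}) and (\ref{L}), and fix $W$ as in (\ref{U}). We claim that, with $c_1=\min(1/4,c/2)$,
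\begin{equation}\label{Fb}
c_1\le F(a)\le1+C\qquad\text{if }\|a\|_M=1.
\end{equation}
For such $a$ we have $\sum M(|a_i|)=1$ and $|a_i|\le1$, so the upper bound follows from Lemma \ref{lweight}(i). If $F(a)<1/4$, then Lemma \ref{lweight}(ii), applied to a minimizer in (\ref{var}), gives $V\in\W$ with $2F(a)\ge\sum G_V(a_i)\ge c$. This proves (\ref{Fb}), without use of (\ref{refl}).

Take $(X_{n_k})$ and $(d_k)$ from Lemma \ref{lmart}. By (\ref{BDG}), (\ref{RF}) and (\ref{Fb}), $\E\Psi(S^*)$ is bounded for $\|a\|_M=1$. Hence $\|\sum a_kX_{n_k}\|_\Psi\le\text{const}\,\|a\|_M$. Suppose that the reverse estimate fails on every tail of $(X_{n_k})$. Then there are $a^{(j)}$, supported in $(j,\infty)$, with $\|a^{(j)}\|_M=1$, for which the corresponding martingale sums satisfy $\|S_j\|_\Psi\to0$. By (\ref{BDG}), (\ref{RF}), (\ref{Fb}) and Lemma \ref{ldoob}, for every $L\ge1$,
\begin{equation}\label{contra}
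\frac{c_1}{3K}\le\liminf_j\E\Psi(S_j^*)\le L\limsup_j\E\Psi(S_j^*/L).
\end{equation}
We obtain a contradiction by showing that the last upper limit is $O(L^{-r})$. This is immediate if $\Psi(x)/x^r$ is nondecreasing. Assume that $M(x)/x^r$ is nondecreasing. By (\ref{BDG}) and (\ref{RF}) it suffices to estimate $F(a^{(j)}/L)$. Split the integral defining $F$ at $v=W^2$. By Lemma \ref{lweight}(i), the part $v>W^2$ is at most
$$\sum_kG_W(a_k^{(j)}/L)\le C\sum_kM(|a_k^{(j)}|/L)\le CL^{-r}.$$
By $\gamma_v(a/L)\le\gamma_v(a)$ and (\ref{level}), the other part is at most
$$2^{-j}+\int\min\big\{vP(W^2\ge v),\ 3\E\min(v,R_j^2)\big\}\,d\rho(v).$$
The weak type inequality in (\ref{BDG}) shows that $R_j\to0$ in probability, and we have $\int vP(W^2\ge v)\,d\rho\le\E\Psi(W)$. So this part tends to $0$ by dominated convergence. Thus (\ref{contra}) fails for large $L$, and a tail of $(X_{n_k})$ is equivalent to the unit vector basis of $\ell_M$.

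\medskip
For the necessity, apply Lemma \ref{lmart} to a subsequence equivalent to the unit vector basis of $\ell_M$. The resulting $(X_{n_k})$ is still equivalent to that basis. By (\ref{BDG}), and by the inequalities of Khinchin and Jensen,
$$K^{-1}\E\Psi(|S|)\le\E\Psi(R)\le4\max_{\pm}\E\Psi\Big(\Big|\sum\pm a_kd_k\Big|\Big).$$
Shifting $a$ by $j$ places changes neither $F(a)$ nor $\|a\|_M$. Letting $j\to\infty$ in (\ref{RF}), we therefore find $0<c_0\le1$ and $C_0<\infty$ such that, for $\max|a_i|\le1$,
\begin{equation}\label{nec}
F(a)\le C_0\ \text{ if }\sum M(|a_i|)\le3,\qquad F(a)\ge c_0\ \text{ if }\sum M(|a_i|)\ge1.
\end{equation}

Let $W\in\W$ and $0<t\le1$, and let $a$ consist of $N=\lceil1/M(t)\rceil\le2/M(t)$ entries equal to $t$. With $\e=c_0/2$, Lemma \ref{lweight}(i) and (\ref{Gprop}) give
$$c_0\le\E\Psi(\e W)+NG_{\e W}(t)\le\e+\frac{2G_W(t)}{\e M(t)}.$$
This proves (\ref{L}).

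To prove (\ref{U}) we use a minimax argument. The set $\mathcal C=\{\chi:0\le\chi\le1,\ B(\chi)\le C_0\}$ is convex and weak$^*$ compact in $L^\infty(P\otimes\rho)$, since $B$ is a supremum of weak$^*$ continuous functionals. The functionals $\Lambda_j(\chi)=H_\chi(2^{-j})/M(2^{-j})$, $j\ge0$, are affine and weak$^*$ continuous, since $\E\Psi(|Y_1|)<\infty$. Given a probability vector $(\theta_0,\dots,\theta_J)$, let $a$ contain the entry $2^{-j}$ exactly $\lceil\theta_j/M(2^{-j})\rceil$ times. Then $\sum M(a_i)\le1+\sum_jM(2^{-j})\le3$. By (\ref{var}) and (\ref{nec}), some $\chi\in\mathcal C$ satisfies $\sum\theta_j\Lambda_j(\chi)\le C_0$. Hence the compact convex set $(\Lambda_0,\dots,\Lambda_J)(\mathcal C)$ cannot be strictly separated from $(-\infty,C_0]^{J+1}$, and the two sets meet. By compactness, one $\chi\in\mathcal C$ satisfies $\Lambda_j(\chi)\le C_0$ for all $j$. Lemma \ref{lweight}(ii) gives $W>0$ with $\E\Psi(W)<\infty$ and $G_W(2^{-j})\le2C_0M(2^{-j})$ for all $j$. By (\ref{Gprop}) and monotonicity this implies (\ref{U}). Theorem \ref{thM} is proved.

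\medskip
Let us verify the statement made about $M(t)=t^2$. As $t\downarrow0$, the ratio $G_W(t)/t^2$ increases to $\E[\sigma^2\Psi(W)/W^2]$. If $\sigma\in L^\Psi$, this is finite for $W=\sigma+1$. Conversely, $\Psi(\sigma)\le\Psi(W)+\sigma^2\Psi(W)/W^2$. So (\ref{U}) means $\sigma\in L^\Psi$. Condition (\ref{L}) means $\inf_{\W}G_W(1)>0$. Since $\W$ is bounded in probability, this holds unless $\sigma=0$ a.s.

\medskip
We next prove Theorem \ref{thq}. Since $|v+y|^p+|v-y|^p\ge2|v|^p$, repeated use of Lemma \ref{llim} shows that, if $\beta>0$, every subsequence has signed sums of $N$ distinct terms with norm at least $(N\beta/2)^{1/p}$. So equivalence to the basis of $\ell^q$ forces $\beta=0$. As that basis is weakly null, it also forces $\int x\,d\mu=0$ a.s. In view of Theorem \ref{thM} with $\Psi(x)=x^p$ and $M(t)=t^q$, it remains to show that (\ref{qa}), (\ref{qb}) together are equivalent to (\ref{U}), (\ref{L}).

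For $0<W\in L^p$ put $\tau(s)=\E[W^p\mu(|x|>sW)]$ and $m(y)=\min(y^p,y^2)$. Then
$$\tau(1/t)\le G_W(t)=\E\Big[W^p\int m(|tx|/W)\,d\mu(x)\Big]=\int_0^\infty\tau(y/t)\,dm(y).$$
Since $\tau$ is bounded and $\int_0^\infty y^{-q}dm(y)<\infty$, a weight $W$ satisfies (\ref{qa}) if and only if $G_W(t)=O(t^q)$ on $(0,1]$. Thus (\ref{qa}) and (\ref{U}) are equivalent, and $W$ may be replaced in (\ref{qa}) by $\max(W,1)$.

If (\ref{qb}) holds, there are $\delta>0$ and $\kappa\ge\delta^{-1/p}$ such that $P(s^q\mu(|x|>s)\ge\delta)\ge2\delta$ for $s\ge\kappa$. Every $V\in\W$ has $P(V>\kappa)\le\delta$, so for $0<t\le1$
$$G_V(t)\ge\kappa^p\,\E\big[\one_{\{V\le\kappa\}}\mu(|x|>\kappa/t)\big]\ge\delta^2\kappa^{p-q}t^q .$$
This is (\ref{L}).

Finally, suppose that (\ref{qa}) holds with $W\ge1$ and that (\ref{qb}) fails. Then there are $s_j\to\infty$ and $\e_j\to0$ such that the events $A_j=\{\mu(|x|>s_j)>\e_js_j^{-q}\}$ satisfy $P(A_j)\to0$. Let $V_j=\lambda_jW$ on $A_j$ and $V_j=W$ elsewhere, where $1\le\lambda_j\to\infty$ so slowly that $(V_j)$ is bounded in $L^p$. Fix $L>1$ and put $t_j=1/(Ls_j)$. We split $G_{V_j}(t_j)$ according to the size of $y=|t_jx|/W$. Since $V_j\ge W$, the ranges $y\le1/L$ and $y>L$ contribute at most
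$$\int_0^{1/L}\tau(y/t_j)\,d(y^2)+L^p\tau(L/t_j)+\int_L^\infty\tau(y/t_j)\,d(y^p)\le C'(L^{q-2}+L^{p-q})\,t_j^q,$$
with $C'$ independent of $j$ and $L$. In the range $1/L<y\le L$ we have $|x|>s_jW\ge s_j$. This range contributes at most $L^p\e_js_j^{-q}\E W^p$ outside $A_j$, and at most $\lambda_j^{p-2}L^2\tau(s_j)$ on $A_j$. Both terms are $o(t_j^q)$. A fixed multiple of $V_j$ belongs to $\W$ for all $j$, and $L$ is arbitrary, so (\ref{L}) fails by (\ref{Gprop}). Theorem \ref{thq} is proved.

\medskip
{\it Remark.} Let $g_j\ge1$ be i.i.d. For a small constant $\kappa$, let the symmetric measure $\mu$ give mass $\kappa\min(g_j,j)2^{-jq}$ to $\{\pm2^j\}$, $j\ge1$, and the remaining mass to $0$. (A change of scale makes $\E\int|x|^pd\mu=1$.) Then (\ref{qb}) holds. If $g_1$ is integrable and unbounded, (\ref{qa}) holds with $W=1$, although $\sup_tt^q\mu(|x|>t)=\infty$ a.s. If $\E g_1^{p/q}<\infty=\E g_1$, then $t^q\mu(|x|>t)$ is bounded in $L^{p/q}$. But (\ref{qa}) fails, because $\E[\one_A\min(g_j,j)]\to\infty$ whenever $P(A)>0$, in particular for $A=\{1/L\le W\le L\}$ with large $L$.

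\section{Proof of Theorem \ref{thex}}

Let $\F$ be generated by independent variables $U_n$, uniform on $(0,1)$. Call $g\ge0$ a density if $\E g=1$. Let $\mathcal D\ni1$ be a countable set of bounded densities, each depending on finitely many $U_n$, which is $L^1$-dense in the set of all densities. Choose $g_j\in\mathcal D$ with $g_j\le j$ so that every $g\in\mathcal D$ satisfies
\begin{equation}\label{runs}
g_J=g_{J+1}=\dots=g_{2J}=g
\end{equation}
for infinitely many $J$. Let $I_j\subset(0,1)$, $j\ge1$, be disjoint intervals of length $\e_j=\exp(-2^j)$, and put
\begin{equation}\label{Xn}
X_n=\sum_{j\ge1}2^{-j}g_j\big(\e_j^{-1}\one_{I_j}(U_n)-1\big).
\end{equation}
Since $|X_n|\le2+\sum j2^{-j}\e_j^{-1}\one_{I_j}(U_n)$, the sequence is uniformly integrable. Let $Y$ be given by (\ref{Xn}) with $U_n$ replaced by a uniform variable $U$ independent of $\F$. As $\one_{I_j}(U_n)\to\e_j$ weakly, $(X_n)$ is determining and $\mu$ is the conditional law of $Y$ given $\F$. It has mean zero, so $(X_n)$ is weakly null.

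We check (\ref{U}) and (\ref{L}) for $\Psi(x)=x$. By monotonicity, only small $t$ matter. Let $J$ be the first index with $\e_J<\sqrt t$. Unless $U\in\bigcup_{j\ge J}I_j$ we have $|Y|\le2/\sqrt t$, so
$$G_1(t)\le2t^{3/2}\E|Y|+t\sum_{j\ge J}(2^{-j}+2\e_j)=O(M(t)).$$
Next let $W\in\W$, let $j$ be the first index with $\e_j\le t^2$, and put $A=\{g_j\ge1/4,\ W\le4j\}$. Then $\E[g_j\one_A]\ge1-1/4-jP(W>4j)\ge1/2$. For small $t$, on $A\cap\{U\in I_j\}$ we have
$$tY\ge t2^{-j-1}g_j/\e_j\ge2^{-j-3}\e_j^{-1/2}\ge4j\ge W.$$
Hence $G_W(t)\ge t2^{-j-2}\ge M(t)/16$. So (\ref{Fb}) holds. By Lemma \ref{lcompare} and (\ref{rho}), $\E(\sum a_i^2Y_i^2)^{1/2}$ lies between $F(a)/3$ and $3F(a)$. The Marcinkiewicz--Zygmund inequality, applied conditionally, now shows that $(Y_i)$ is equivalent in $L^1$ to the unit vector basis of $\ell_M$.

Fix a subsequence of $(X_n)$. Let $g\in\mathcal D$, let $J$ satisfy (\ref{runs}), and put $N=\lceil\e_J^{-3/4}\rceil$. Take any set $\Delta$ of $N$ indices of the subsequence such that $g$ does not depend on the $U_n$, $n\in\Delta$. Put
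$$\xi_j=\frac1{N\e_j}\sum_{n\in\Delta}\one_{I_j}(U_n),\qquad \xi=\sum_{j\ge J}2^{J-1-j}\xi_j,$$
$$u=\frac{2^{J-1}}N\sum_{n\in\Delta}X_n=\sum_{j\ge1}2^{J-1-j}g_j(\xi_j-1).$$
Each $\xi_j$ is a density. For $j<J$ its variance is at most $(N\e_j)^{-1}\le\e_J^{1/4}$. Thus, by (\ref{runs}),
$$\|u-g(\xi-1)\|_1\le J2^J\e_J^{1/8}+\sum_{j>2J}j2^{J-j}\longrightarrow0\qquad(J\to\infty).$$
Since $\xi$ is a density independent of $g$, the product $g\xi$ is a density, and
$$\|g(\xi-1)\|_1\ge P(\xi=0)\ge1-N\sum_{j\ge J}\e_j\longrightarrow1.$$
As $\mathcal D$ is dense, we can therefore choose successively densities $h_0=1,h_1,h_2,\dots$ and consecutive blocks $u_m$ of the subsequence with $\|u_m\|_1\ge1/2$ and $\|h_{m-1}+u_m-h_m\|_1\le2^{-m}$. Then $\|u_1+\dots+u_n\|_1\le3$ for all $n$. By Khinchin's inequality, however, the average of $\|\sum_{m\le n}\pm u_m\|_1$ over all signs is at least $\text{const}\cdot\sqrt n$. So the subsequence is not unconditional.

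\section{Proof of Theorem \ref{thsym}}

A weakly null sequence is uniformly integrable, so $\int x\,d\mu=0$ a.s. By Jensen's inequality, replacing some $a_i$ by $0$ does not increase $\|a\|_\mu$. In particular, $\max|a_i|\le\|a\|_\mu$.

We first prove the sufficiency in (i). We may assume that (\ref{unif}) holds along the whole sequence. Then it also holds with any bounded $\F$-measurable variable in place of $\one_A$. Let $V\in L^p(\F)$, $s\in\R$, $\|a^{(n)}\|_\mu\le1$ and $T_n=T(a^{(n)})$. We claim that
\begin{equation}\label{swap}
\E|V+sX_n+T_n|^p-\E|V+sY_0+T_n|^p\longrightarrow\beta|s|^p .
\end{equation}
The characteristic functions of $(V,X_n,T_n)$ and $(V,Y_0,T_n)$ differ at $(\lambda_1,\lambda_2,\lambda_3)$ by
$$\E\big[e^{i\lambda_1V}\big(e^{i\lambda_2X_n}-\varphi(\lambda_2)\big)\varphi_{\lambda_3a^{(n)}}\big]\longrightarrow0 .$$
By tightness, every subsequence has a further one along which these two vectors have a common limit distribution. If $\beta=0$, apply to both vectors the function $|v+sx+y|^p-|y|^p$. If $\beta>0$, apply $|v+sx+y|^p-|sx|^p$. The resulting variables are uniformly integrable, by (\ref{elem}) and, in the second case, Lemma \ref{lcomp}. Their expectations therefore have the same limit, which gives (\ref{swap}).

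We now exchange the variables one at a time, as in \cite{Ald,Ber,BT}. Write
$$E_k(a)=\E\Big|\sum_{i\le k}a_iX_{n_i}+\sum_{i>k}a_iY_i\Big|^p .$$
Given $n_1,\dots,n_{k-1}$, we can choose $n_k>n_{k-1}$ such that
$$\big|E_k(a)-E_{k-1}(a)-\beta|a_k|^p\big|\le2^{-k}\qquad\text{whenever }\|a\|_\mu\le1.$$
Indeed, for fixed $(a_1,\dots,a_k)$, (\ref{swap}) says that the left side tends to $0$ as $n_k\to\infty$, uniformly in the other coefficients. Moreover, it is uniformly Lipschitz in $(a_1,\dots,a_k)\in[-1,1]^k$. If $\|a\|_\mu=1$ and $a$ is supported in $(j,\infty)$, summation over $k>j$ gives
$$\Big|\,\Big\|\sum a_iX_{n_i}\Big\|_p^p-1\Big|\le2^{-j}.$$
Since $\|a\|_\mu$ is invariant under permutations, $(X_{n_k})$ is almost symmetric.

\medskip
For the necessity in (i), suppose that $(X_n)$ itself is almost symmetric. We prove (\ref{unif}). By (\ref{det}) it holds whenever the sets $\K_L$ are relatively compact, so by Lemma \ref{lcomp} we may assume $\beta=0$. Fix $s\in\R$ and a sequence $a^{(n)}$ with $\|a^{(n)}\|_\mu$ bounded, and put
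$$Q_n(\lambda)=\big(e^{i\lambda sX_n}-\varphi(\lambda s)\big)\varphi_{\lambda a^{(n)}} .$$
We have to show that $\E[\one_AQ_n(1)]\to0$ for every $A\in\F$.

Adjoin two more members $Y',Y''$ to the limit exchangeable sequence. By almost symmetry, if $m\ne n$ are large and the $l_i$ are larger, then replacing $m,n$ by new large indices changes the norm of $\alpha X_m+\alpha'X_n+\sum b_iX_{l_i}$ by a factor close to $1$. Let the $l_i$ and the new indices tend to infinity one after another. Lemma \ref{llim} gives
\begin{equation}\label{mixed}
\Big\|\alpha X_m+\alpha'X_n+\sum b_iY_i\Big\|_p=(1+o(1))\Big\|\alpha Y'+\alpha'Y''+\sum b_iY_i\Big\|_p
\end{equation}
as $m,n\to\infty$, $m\ne n$, uniformly in all coefficients.

Let $T_{m,n}=T(b)$, where $b$ lists the nonzero entries of $a^{(m)}$ and then those of $-a^{(n)}$. Apply Lemma \ref{ldense} to $\Phi(y,z)=|y|^p\cos(z/y)$, $\Phi(0,z)=0$. Together with (\ref{mixed}), it shows that the four numbers
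$$\E\,\Phi(Y_0,\ s\xi-s\eta+T_{m,n}),\qquad \xi\in\{X_m,Y'\},\quad\eta\in\{X_n,Y''\},$$
differ by $o(1)$. Forming their alternating sum and conditioning on $\F$ and $Y_0$, we get
$$\operatorname{Re}\,\E\Big[|Y_0|^p\,Q_m(1/Y_0)\,\overline{Q_n(1/Y_0)}\Big]\longrightarrow0\qquad(m,n\to\infty,\ m\ne n),$$
the integrand being $0$ where $Y_0=0$. The sequence $Q_n(1/Y_0)$ is bounded in the Hilbert space $L^2(|Y_0|^pdP)$. Letting first $n$ and then $m$ tend to infinity along a weakly convergent subsequence, we see that the limit has norm $0$. So the sequence is weakly null. The same applies with $ys$, $ya^{(n)}$ in place of $s$, $a^{(n)}$. Hence
\begin{equation}\label{local}
\E\big[\one_A\one_{\{Y_0\in I\}}Q_n(y/Y_0)\big]\longrightarrow0
\end{equation}
for all $y\in\R$, $A\in\F$ and all intervals $I$ at positive distance from $0$.

It remains to remove the random scale. We have
$$|Q_n(\lambda)-Q_n(1)|\le|\lambda-1|\Big(|sX_n|+|s|\int|x|\,d\mu+2\,\E\big(|T(a^{(n)})|\;\big|\,\F\big)\Big),$$
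and the last factor is bounded in $L^1$. Partition $\{\delta\le|x|\le1/\delta\}$ into finitely many intervals $I$, with points $y_I$ such that $|y_I/x-1|\le\delta$ on $I$. Sum (\ref{local}) with $y=y_I$ over these intervals and let $\delta\to0$. Since $|Q_n|\le2$, we obtain
$$\E\big[\one_A\,\mu(\R\setminus\{0\})\,Q_n(1)\big]=\E\big[\one_A\one_{\{Y_0\ne0\}}Q_n(1)\big]\longrightarrow0 .$$
Let $\Omega_0$ be the event that $\mu$ is concentrated at $0$. The functions $\one_A\mu(\R\setminus\{0\})$ span a dense subspace of $L^1(\Omega\setminus\Omega_0)$, so $\E[\one_{A\setminus\Omega_0}Q_n(1)]\to0$. On $\Omega_0$, both $X_n$ and $Q_n(1)$ tend to $0$ in probability. This proves (i).

\medskip
The sufficiency in (ii) follows from (i), since compactness implies (\ref{unif}). Conversely, suppose that some $\K_L$ is not relatively compact. Then $\beta=0$ by Lemma \ref{lcomp}. We can choose $Z_n\in\K_L$ converging weakly in $L^2$ to some $Z$, and $\zeta\in\{1,i\}$, such that the variables $D_n=\operatorname{Re}\,(\zeta(Z_n-Z))$ satisfy $\inf_n\E D_n^2>0$. They are weakly null and $|D_n|\le2$. Put
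$$h(x)=\tanh x-\int\tanh\,d\mu,\qquad d\mu_n=\big(1+\tfrac14D_nh\big)\,d\mu .$$
Then $\mu_n$ is a random probability measure with $\mu_n\le2\mu$. On an extension of the probability space, let $X_n^*$ be conditionally independent given $\F$, with conditional laws $\mu_n$. If $f$ is bounded and continuous and $V$ is bounded and measurable with respect to $\F,X_1^*,\dots,X_k^*$, then for $n>k$
$$\E[Vf(X_n^*)]=\E\Big[V\int f\,d\mu\Big]+\frac14\E\Big[VD_n\int fh\,d\mu\Big]\longrightarrow\E\Big[V\int f\,d\mu\Big].$$
By approximation, $(X_n^*)$ is determining with limit random measure $\mu$. As $\mu_n\le2\mu$, the family $\{|X_n^*|^p\}$ is uniformly integrable. So $(X_n^*)$ is weakly null and $\|X_n^*\|_p\to1$. After discarding finitely many terms we may normalize it, which affects neither $\mu$ nor (\ref{unif}).

Suppose that (\ref{unif}) held along a subsequence of $(X_n^*)$. On any compact interval, $\tanh$ can be approximated uniformly by trigonometric polynomials bounded by $2$ on $\R$. By tightness we would get $\E[Z_nh(X_n^*)]\to0$ along that subsequence. But, with $w=\int h^2d\mu$,
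$$\operatorname{Re}\big(\zeta\,\E[Z_nh(X_n^*)]\big)=\tfrac14\E\big[\operatorname{Re}(\zeta Z_n)D_nw\big]=\tfrac14\E[D_n^2w]+o(1).$$
We have $w=0$ only on $\Omega_0$, where $Z_n=1$ and $D_n=0$. Hence
$$\E[D_n^2w]\ge\e\big(\E D_n^2-4P(0<w<\e)\big),$$
which is bounded away from $0$ for a small fixed $\e$. Thus (\ref{unif}) fails along every subsequence. By (i), the normalized sequence has no almost symmetric subsequence, and Theorem \ref{thsym} is proved.

\begin{thebibliography}{99}

\bibitem{Ald} D. J. Aldous, Limit theorems for subsequences of arbitrarily-dependent sequences of random variables. Z. Wahrsch. verw. Gebiete 40 (1977), 59--82.

\bibitem{ASZ} S. Astashkin, F. Sukochev and D. Zanin, On uniqueness of distribution of a random variable whose independent copies span a subspace in $L_p$. arXiv:1406.4950.

\bibitem{vBE} B. von Bahr and C.-G. Esseen, Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. Ann. Math. Statist. 36 (1965), 299--303.

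\bibitem{Ber} I. Berkes, On almost symmetric sequences in $L_p$. Acta Math. Hungar. 54 (1989), 269--278.

\bibitem{BR} I. Berkes and H. P. Rosenthal, Almost exchangeable sequences of random variables. Z. Wahrsch. verw. Gebiete 70 (1985), 473--507.

\bibitem{BST1} I. Berkes, E. Stefanescu and R. Tichy, A Marcinkiewicz--Zygmund inequality and the Kadec--Pe\l czy\'nski theorem in Orlicz spaces. arXiv:2506.04025.

\bibitem{BST2} I. Berkes, E. Stefanescu and R. Tichy, Lacunary series, nonlinear functionals and Banach space structure. arXiv:2606.07055.

\bibitem{BT} I. Berkes and R. Tichy, The Kadec--Pe\l czy\'nski theorem in $L^p$, $1\le p<2$. Proc. Amer. Math. Soc. 144 (2016), 2053--2066; arXiv:1506.07453.

\bibitem{BT2} I. Berkes and R. Tichy, Lacunary series and stable distributions. arXiv:1707.08890.

\bibitem{Bur} D. L. Burkholder, Distribution function inequalities for martingales. Ann. Probab. 1 (1973), 19--42.

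\bibitem{DC} D. Dacunha-Castelle, Variables al\'eatoires \'echangeables et espaces d'Orlicz. S\'eminaire Maurey--Schwartz 1974--75, expos\'es 10 and 11.

\bibitem{Gu} S. Guerre, Types et suites sym\'etriques dans $L^p$, $1\le p<+\infty$. Israel J. Math. 53 (1986), 191--208.

\bibitem{GR} S. Guerre and Y. Raynaud, On sequences with no almost symmetric subsequence. Longhorn Notes, University of Texas, 1985--86, 83--93.

\bibitem{Hit} P. Hitczenko, Comparison of moments for tangent sequences of random variables. Probab. Theory Related Fields 78 (1988), 223--230.

\bibitem{JMS} W. B. Johnson, B. Maurey and G. Schechtman, Weakly null sequences in $L_1$. J. Amer. Math. Soc. 20 (2007), 25--36.

\bibitem{KP} M. I. Kadec and A. Pe\l czy\'nski, Bases, lacunary sequences and complemented subspaces in the spaces $L_p$. Studia Math. 21 (1962), 161--176.

\bibitem{Pis} G. Pisier, Factorization of operators through $L_{p\infty}$ or $L_{p1}$ and non-commutative generalizations. Math. Ann. 276 (1986), 105--136.

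\bibitem{Rud} W. Rudin, $L^p$-isometries and equimeasurability. Indiana Univ. Math. J. 25 (1976), 215--228.

\end{thebibliography}
\end{document}
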